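# A short proof of the Fortuna–Mezzedimi theorem on moduli of elliptic K3 surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fortuna and Mezzedimi proved that the moduli space of $U\oplus\langle-2k\rangle$-polarized K3 surfaces is of general type for $k\ge220$ and has non-negative Kodaira dimension for $k\ge176$, with further sporadic cases. Their proof uses analytic estimates for $k\ge4900$ and a computer search for $k<4900$. We prove the whole theorem without either. An elementary root count shows that one vector of $E_8$ handles an infinite arithmetic progression of values of $k$. Seventeen vectors cover the residue classes modulo 17, and two more complete the sporadic cases.

## 1. Introduction

We work over $\mathbb C$. Let $U$ be the hyperbolic plane and put
$$L=U\oplus 2E_8(-1)\oplus\langle 2k\rangle .$$
This is an even lattice of signature $(2,17)$ with $L^\vee/L\cong\mathbb Z/2k$. Let $\Omega_L$ be one of the two components of
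$$\{[Z]\in\mathbb P(L\otimes\mathbb C):(Z,Z)=0,\ (Z,\bar Z)>0\}.$$
Let $\Gamma=\widetilde{\mathrm O}^+(L)$ be the group of isometries of $L$ that preserve $\Omega_L$ and act trivially on $L^\vee/L$. The moduli space of $U\oplus\langle-2k\rangle$-polarized K3 surfaces is the 17-dimensional variety $\mathcal M_{2k}=\Gamma\backslash\Omega_L$; see [Do].

**Theorem** (Fortuna–Mezzedimi [FM, Theorem 0.1]).

(i) *$\mathcal M_{2k}$ is of general type if $k\ge208$ and $k\ne211,219$, or if*
$$k\in\{170,185,186,188,190,194,200,202,204,206\}.$$

(ii) *$\mathcal M_{2k}$ has non-negative Kodaira dimension if $k\ge164$ and $k\ne169,171,175$, or if*
$$k\in\{140,146,150,152,154,155,158,160,162\}.$$

In particular, (i) applies to all $k\ge220$ and (ii) to all $k\ge176$. The unirationality results of [FM] for small $k$ are a separate theorem and are not treated here.

### Previous work

Ma's finiteness theorem [Ma1] gives general type for all sufficiently large $k$. To my knowledge, the theorem above is the best explicit result, and [FM] contains its only proof.

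That proof follows the method of Gritsenko, Hulek and Sankaran [GHS1]. The task is to find a primitive vector $l\in U\oplus E_8(-1)$ of norm $2k$ that is orthogonal to few roots. It has three main steps.

1. For $k\ge4900$, the existence of $l$ is deduced from an inequality between the representation numbers of $E_7$, $E_6$ and $D_6$. This uses the analytic estimates of [GHS1].
2. For $k<4900$, the vectors are found by an exhaustive Magma search.
3. The ramification divisor is handled by classifying the relevant reflective vectors and enumerating a genus of rank 10 lattices, by Magma or by the mass formula.

### What is new

We keep the general framework of [GHS1] and remove steps 1 and 2.

Write $l=ae+bf+v$, where $e,f$ is the standard basis of $U$ and $v\in E_8(-1)$. Following [TVA] and [Pe], Fortuna and Mezzedimi take both $a$ and $b$ close to $\sqrt k$. They therefore need suitable vectors $v$ of unbounded norm.

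We instead **fix $v$ and $a=17$, and let only $b$ grow**. The number of roots orthogonal to $l$ is then constant for $b\ge18$, while $k$ runs through a progression of difference 17. An exact formula for this number (Lemma 2) also gives the sporadic cases. The proof needs only nineteen explicit vectors of $E_8$, each of which can be checked by hand.

We also shorten step 3. Its outline is that of [GHS1] and [FM, §3], but we do not classify reflective vectors, and the classical list of unimodular lattices of rank 10 replaces the genus computation. No result of [FM] is used.

## 2. Quoted results

Besides basic facts about lattices and root systems, we use three published results. The first two are the general tools on which [FM] also rests.

A modular form of weight $w$ and character $\det$ for $\Gamma$ is a holomorphic function $F$ on the affine cone $\Omega_L^\bullet$ such that $F(tZ)=t^{-w}F(Z)$ for $t\in\mathbb C^*$ and $F(gZ)=\det(g)F(Z)$ for $g\in\Gamma$. We write $\sigma_r$ for the reflection in a vector $r$.

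**(A) The low-weight cusp form criterion** ([GHS1, Theorem 1.1 and Corollary 2.13], [Ma2, Theorem 1.2]). *Let $k\neq4$, and let $F\ne0$ be a cusp form of weight $w$ and character $\det$ for $\Gamma$.*

- *If $w=17$, then $\mathcal M_{2k}$ has non-negative Kodaira dimension.*
- *If $w<17$ and $F$ vanishes on the ramification divisor of $\Omega_L\to\mathcal M_{2k}$, then $\mathcal M_{2k}$ is of general type.*

*The ramification divisor is the union of the sets $\Omega_L\cap r^\perp$, where $r\in L$, $r^2<0$, and $\sigma_r$ or $-\sigma_r$ lies in $\Gamma$.*

This is the specialization to $L$ of a criterion for all lattices of signature $(2,q)$ with $q\ge9$. Since $L^\vee/L$ is cyclic, the condition $k\ne4$ excludes irregular cusps [Ma2, Proposition 1.1].

**(B) Quasi-pullback** ([Bo], [BKPS], [GHS2, Theorem 8.2 and Corollary 8.12]). *Let $\Lambda=2U\oplus3E_8(-1)$. There is a modular form $\Phi_{12}$ of weight 12 on $\Omega_\Lambda^\bullet$ whose zeros are simple and are exactly the divisors $s^\perp$ with $s\in\Lambda$, $s^2=-2$. Let $L\subset\Lambda$ be a primitive embedding, and let $\pm s_1,\dots,\pm s_N$ be the $(-2)$-vectors orthogonal to $L$. Then*
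$$F(Z)=\left.\frac{\Phi_{12}(Z)}{(Z,s_1)\cdots(Z,s_N)}\right|_{\Omega_L^\bullet}$$
*is a non-zero modular form of weight $12+N$ and character $\det$ for $\Gamma$. It is a cusp form if $N>0$.*

**(C) Unimodular lattices of rank 10** ([Kn]; see also [CS, Chapter 16]). *A positive definite integral unimodular lattice of rank 10 is isometric to $\mathbb Z^{10}$ or to $E_8\oplus\mathbb Z^2$.*

## 3. Reduction to counting roots

Put $H=U\oplus E_8(-1)$. If $l\in H$ and $l^2>0$, then $l^\perp\subset H$ is negative definite of rank 9. Let $N(l)$ be the number of pairs $\pm s$ of $(-2)$-vectors in $l^\perp$.

**Proposition 1.** *Let $l\in H$ be primitive with $l^2=2k$ and $k>4$. If $1\le N(l)\le4$, then $\mathcal M_{2k}$ is of general type. If $N(l)=5$, then $\mathcal M_{2k}$ has non-negative Kodaira dimension.*

*Proof.* Embed $L$ primitively in $\Lambda=U\oplus2E_8(-1)\oplus H$ by sending a generator of $\langle2k\rangle$ to $l$. Its orthogonal complement is $K=l^\perp\subset H$. By (B) we obtain a non-zero cusp form $F$ of weight $12+N(l)$. By (A), it remains to show that $F$ vanishes on $\Omega_L\cap r^\perp$ whenever $r\in L$, $r^2<0$, and $\sigma_r$ or $-\sigma_r$ lies in $\Gamma$.

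If $\sigma_r\in\Gamma$, then $F(Z)=F(\sigma_rZ)=-F(Z)$ for $Z\in r^\perp$, as required.

Suppose that $-\sigma_r\in\Gamma$. Let $T=L\cap r^\perp$, and let $S$ be the orthogonal complement of $T$ in $\Lambda$. Then $S$ is even and negative definite of rank 10. We claim that $S$ is generated by $(-2)$-vectors.

Since $T$ is primitive in $L$, the orthogonal projection $p=(1+\sigma_r)/2$ maps $L^\vee$ onto $T^\vee$. Since $-\sigma_r$ acts trivially on $L^\vee/L$, we have $2p(x)\in L\cap r^\perp=T$ for all $x\in L^\vee$. Thus $T^\vee/T$ is killed by 2. It is also a quotient of $L^\vee/T$, which is generated by two elements because $L^\vee/L$ and $L/T$ are cyclic. As $\Lambda$ is unimodular,
$$S^\vee/S\cong T^\vee/T\cong(\mathbb Z/2)^c,\qquad c\le2 .$$

The induced $\mathbb F_2$-valued form on $S/2S$ is alternating, and its radical $2S^\vee/2S$ has dimension $c$. Hence $c$ is even. If $c=2$, the homomorphism
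$$S^\vee/S\longrightarrow\tfrac12\mathbb Z/\mathbb Z,\qquad x\longmapsto x^2,$$
has a non-zero element $x$ in its kernel, and then $S+\mathbb Zx$ is integral and unimodular. If $c=0$, then $S$ itself is unimodular.

So $S(-1)$ has index at most 2 in one of the two lattices in (C). Both are odd, so $S(-1)$ is the sublattice of vectors of even norm. This is $D_{10}$ or $E_8\oplus2A_1$, which proves the claim.

Since $K$ has rank 9, some $(-2)$-vector $s\in S$ does not lie in $K$. The factor $(Z,s)$ is not divided out in (B), so the holomorphic function $\Phi_{12}(Z)/\prod_i(Z,s_i)$ on $\Omega_\Lambda^\bullet$ still vanishes on $s^\perp$. Finally, $s\perp T$ gives $\Omega_L\cap r^\perp\subset s^\perp$. Hence $F$ vanishes on $\Omega_L\cap r^\perp$. ∎

## 4. The root count

Write $u\cdot v$ for the positive definite product on $E_8$. Its roots are the vectors $u$ with $u\cdot u=2$. We write elements of $H$ as $ae+bf+v$ with $a,b\in\mathbb Z$ and $v\in E_8$, so that
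$$(xe+yf+u,\ ae+bf+v)=bx+ay-u\cdot v .$$

For $v\in E_8$ define
$$n=\tfrac12\,v\cdot v,\qquad \nu=\tfrac12\,\#\{\text{roots }u: u\cdot v=0\},\qquad m_j=\#\{\text{roots }u:u\cdot v=j\}\quad(j\geq1).$$

**Lemma 2.** *Let $a,b$ be positive integers, and put $l=ae+bf+v$ and $k=ab-n$, so that $l^2=2k$. Suppose that $k>n$ and that $|u\cdot v|<2\min(a,b)$ for every root $u$ of $E_8$. Then*
$$N(l)=\nu+m_a+m_b+\delta_{ab},\tag{1}$$
*where $\delta_{ab}=1$ if $a=b$, and $\delta_{ab}=0$ otherwise.*

*Proof.* A vector $xe+yf+u$ has norm $-2$ and is orthogonal to $l$ exactly when
$$u\cdot u=2xy+2,\qquad u\cdot v=bx+ay .$$
The first equation gives $xy\ge-1$.

If $xy\ge1$, the Cauchy–Schwarz inequality gives
$$4ab\,xy\le(bx+ay)^2=(u\cdot v)^2\le4n(xy+1)\le8n\,xy .$$
This is impossible, because $ab=k+n>2n$.

If $xy=-1$, then $u=0$ and the vector is $\pm(e-f)$. It is orthogonal to $l$ exactly when $a=b$.

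If $xy=0$, then $u$ is a root. The bound on $u\cdot v$ leaves the cases $(x,y)=(0,0)$, $(0,\pm1)$ and $(\pm1,0)$. They contribute $\nu$, $m_a$ and $m_b$ pairs respectively. ∎

## 5. Nineteen vectors

We use the standard model of $E_8$ in $\mathbb R^8$, with orthonormal basis $\varepsilon_1,\dots,\varepsilon_8$. The roots are $\pm\varepsilon_i\pm\varepsilon_j$ for $i\ne j$, and $\frac12(\pm1,\dots,\pm1)$ with an even number of minus signs.

The products of $v=(v_1,\dots,v_8)$ with the simple roots, in Bourbaki's numbering, are the *labels*
$$d_1=\tfrac12(v_1+v_8-v_2-\dots-v_7),\qquad d_2=v_1+v_2,\qquad d_j=v_{j-1}-v_{j-2}\quad(3\le j\le8).$$
The Dynkin diagram is the chain $1-3-4-5-6-7-8$, with node 2 joined to node 4.

**Table 1.**

| $n$ | $v$ | $d_1\dots d_8$ | $\nu$ | $m_{14}$ | $m_{15}$ | $m_{16}$ | $m_{17}$ |
|---|---|---|---|---|---|---|---|
| 70 | $(0,0,1,1,2,2,3,11)$ | 10010101 | 4 | 1 | 0 | 0 | 0 |
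| 78 | $\frac12(1,1,1,3,3,5,7,23)$ | 11001011 | 4 | 1 | 1 | 0 | 0 |
| 82 | $(0,1,1,1,2,2,3,12)$ | 11100101 | 4 | 2 | 1 | 0 | 0 |
| 84 | $(0,0,1,1,2,3,3,12)$ | 10010110 | 4 | 1 | 2 | 0 | 0 |
| 85 | $(0,0,1,1,2,2,4,12)$ | 10010102 | 4 | 2 | 0 | 1 | 0 |
| 86 | $(0,1,1,2,2,3,3,12)$ | 01101010 | 4 | 2 | 2 | 0 | 0 |
| 88 | $(0,1,1,1,2,3,4,12)$ | 01100111 | 4 | 1 | 1 | 1 | 0 |
| 90 | $\frac12(-1,1,1,3,3,5,7,25)$ | 10101011 | 4 | 2 | 1 | 1 | 0 |
| 91 | $\frac12(1,1,3,3,3,5,7,25)$ | 11010011 | 4 | 3 | 1 | 1 | 0 |
| 92 | $\frac12(1,1,1,3,5,5,7,25)$ | 11001101 | 4 | 1 | 2 | 1 | 0 |
| 93 | $\frac12(-1,1,3,3,5,5,7,25)$ | 00110101 | 4 | 2 | 2 | 1 | 0 |
| 94 | $(0,0,1,1,2,2,3,13)$ | 20010101 | 4 | 2 | 2 | 1 | 0 |
| 96 | $(0,1,1,2,2,2,3,13)$ | 11101001 | 4 | 2 | 3 | 1 | 0 |
| 97 | $(0,1,1,1,2,3,3,13)$ | 11100110 | 4 | 3 | 1 | 2 | 0 |
| 98 | $(0,0,1,2,2,3,3,13)$ | 10011010 | 4 | 1 | 2 | 2 | 0 |
| 100 | $(0,0,1,1,2,3,4,13)$ | 10010111 | 3 | 2 | 1 | 1 | 1 |
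| 106 | $\frac12(1,1,3,3,5,5,7,27)$ | 11010101 | 3 | 2 | 2 | 2 | 1 |
| 72 | $(0,1,1,2,2,2,3,11)$ | 01101001 | 5 | 1 | 0 | 0 | 0 |
| 83 | $(0,0,1,2,2,2,3,12)$ | 10011001 | 5 | 3 | 1 | 0 | 0 |

Every entry can be read from the coordinates, without listing the roots.

- **Membership and primitivity.** The labels are integers and $E_8$ is unimodular, so $v\in E_8$. Some label equals 1, so $v$ is primitive.
- **The number $\nu$.** The labels are non-negative. Hence a root is orthogonal to $v$ exactly when it is a combination of simple roots with label 0. In every row, each component of the subdiagram with label 0 is $A_1$ or $A_2$. These contribute 1 and 3 to $\nu$ respectively.
- **The numbers $m_j$.** In every row, $v_8>0$ and $\sum_{i=1}^8|v_i|\le26$. Also $|v_i|\le4$ and $v_8-v_i\le13$ for $i\le7$. So only the roots $\varepsilon_i+\varepsilon_8$ can have product at least 14 with $v$, and
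$$m_j=\#\{i\le7: v_i+v_8=j\}\qquad(j\ge14).$$
In particular, $m_j=0$ for all $j\ge18$.

For example, take the row $n=82$. The squares of the coordinates sum to $164$. The labels vanish at nodes $4,5,7$, which form $A_2+A_1$, so $\nu=4$. The sums $v_i+v_8$ are $12,13,13,13,14,14,15$, so $m_{14}=2$, $m_{15}=1$, and $m_j=0$ for $j\ge16$.

## 6. Proof of the theorem

Let $v$ be a vector from Table 1, and let $a,b\ge14$ satisfy $k=ab-n\ge140$. Then $l=ae+bf+v$ is primitive because $v$ is. Lemma 2 applies, since $n\le106<k$ and $|u\cdot v|\le17<28$ for all roots $u$. So $N(l)$ is given by (1).

### The infinite range

The first seventeen rows of Table 1 satisfy
$$\nu+m_{17}=4 .$$
Their values of $n$ form a complete residue system modulo 17. Indeed, they are $82,83,\dots,98$, with $83,87,89,95$ replaced by the congruent numbers $100,70,106,78$.

Let $k\ge208$. Among these rows choose the one with $n\equiv-k\pmod{17}$, and put
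$$a=17,\qquad b=\frac{k+n}{17}.$$
Since $k+n\ge278>17\cdot16$, we have $b\ge17$. If $b=17$, then $n=289-k\le81$, so $n\in\{70,78\}$ and $k\in\{219,211\}$. For every other $k\geq 208$ we have $b\ge18$, and (1) gives
$$N(l)=\nu+m_{17}=4 .$$
By Proposition 1, $\mathcal M_{2k}$ is of general type for all $k\ge208$ with $k\ne211,219$.

### The sporadic values in (i)

By (1) and Table 1, each of the following choices gives $N(l)=4$.

| $(a,b)$ | $n$ | $k=ab-n$ |
|---|---|---|
| $(17,15)$ | 85, 70 | 170, 185 |
| $(17,16)$ | 86, 84, 82, 78, 70 | 186, 188, 190, 194, 202 |
| $(17,18)$ | 106, 100 | 200, 206 |
| $(16,18)$ | 84 | 204 |

Proposition 1 now completes the proof of (i).

### The remaining values in (ii)

By (1) and Table 1, each of the following choices gives $N(l)=5$.

| $(a,b)$ | $n$ | $k=ab-n$ |
|---|---|---|
| $(17,14)$ | 98, 92, 88, 84, 78, 70 | 140, 146, 150, 154, 160, 168 |
| $(17,15)$ | 100, 97, 91, 90, 88, 82, 78, 72 | 155, 158, 164, 165, 167, 173, 177, 183 |
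| $(17,16)$ | 100, 96, 94, 93, 92, 91, 90, 88, 85, 83 | 172, 176, 178, 179, 180, 181, 182, 184, 187, 189 |
| $(17,17)$ | 98, 97, 96, 94, 93, 92, 91, 90, 88, 86, 84, 82, 78, 70 | 191, 192, 193, 195, 196, 197, 198, 199, 201, 203, 205, 207, 211, 219 |
| $(14,18)$ | 100, 78 | 152, 174 |
| $(14,19)$ | 100 | 166 |
| $(15,16)$ | 78 | 162 |

The last column consists exactly of the values in (ii) that are not covered by (i). Proposition 1 gives non-negative Kodaira dimension for each of them. This proves (ii). ∎

## 7. Remark: why every residue class occurs

This section is not needed for the theorem. It explains the complete residue system in Table 1, and shows that three vectors already give general type for all $k\ge289$.

Multiplying $v$ by an integer $t$ prime to 17 multiplies $n$ by $t^2$. It does not change the set of roots $u$ with $17\mid u\cdot v$. The rows $n=85,70,78$ each have exactly eight such roots. Modulo 17, these three values of $n$ are zero, a non-zero square and a non-square.

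Given $k\ge289$, we can therefore choose one of these three vectors $v_0$ and an integer $t$ prime to 17 such that $\frac12t^2\,v_0\cdot v_0\equiv-k\pmod{17}$. Let $v$ be a shortest vector in $tv_0+17E_8$. Comparing $v$ with $v\pm17u$ gives $|u\cdot v|\le17$ for every root $u$. Hence $\nu+m_{17}=4$, and $m_j=0$ for $j\ge18$.

The covering radius of $E_8$ is 1 [CS, Chapter 4], so $0<n\le144<k$. Thus $b=(k+n)/17$ is an integer at least 18. The vector $l=17e+bf+v$ is primitive because $v\notin17E_8$. Lemma 2 gives $N(l)=4$, and Proposition 1 applies.

## References

[Bo] R. E. Borcherds, *Automorphic forms on $O_{s+2,2}(\mathbb R)$ and infinite products*, Invent. Math. 120 (1995), 161–213.

[BKPS] R. E. Borcherds, L. Katzarkov, T. Pantev, N. I. Shepherd-Barron, *Families of K3 surfaces*, J. Algebraic Geom. 7 (1998), 183–193.

[CS] J. H. Conway, N. J. A. Sloane, *Sphere Packings, Lattices and Groups*, 3rd ed., Springer, 1999.

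[Do] I. Dolgachev, *Mirror symmetry for lattice polarized K3 surfaces*, J. Math. Sci. 81 (1996), 2599–2630.

[FM] M. Fortuna, G. Mezzedimi, *The Kodaira dimension of some moduli spaces of elliptic K3 surfaces*, J. London Math. Soc. 104 (2021), 269–294; arXiv:2003.10957.

[GHS1] V. Gritsenko, K. Hulek, G. K. Sankaran, *The Kodaira dimension of the moduli of K3 surfaces*, Invent. Math. 169 (2007), 519–567.

[GHS2] V. Gritsenko, K. Hulek, G. K. Sankaran, *Moduli of K3 surfaces and irreducible symplectic manifolds*, in Handbook of Moduli, Vol. I, International Press, 2013; arXiv:1012.4155.

[Kn] M. Kneser, *Klassenzahlen definiter quadratischer Formen*, Arch. Math. 8 (1957), 241–250.

[Ma1] S. Ma, *On the Kodaira dimension of orthogonal modular varieties*, Invent. Math. 212 (2018), 859–911.

[Ma2] S. Ma, *Irregular cusps of orthogonal modular varieties*, Canad. J. Math. (2024), doi:10.4153/S0008414X24000129; numbering as in arXiv:2101.02950.

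[Pe] J. Petok, *Kodaira dimension of moduli of special $K3^{[2]}$-fourfolds of degree 2*, arXiv:1911.03435.

[TVA] S. Tanimoto, A. Várilly-Alvarado, *Kodaira dimension of moduli of special cubic fourfolds*, J. Reine Angew. Math. 752 (2019), 265–300.
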